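\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Bez}{\mathrm{B{\acute e}z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
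\newcommand{\tol}{\operatorname{tol}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cv}{\curlyvee}

\begin{document}
\title{Motivic configurations of divisors on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration of disjoint divisors on the affine line defines an operation on unstable motivic homotopy classes of maps out of the projective line. Igieobo, McKean, Sanchez, Taylor, and Wickelgren computed this operation for rational points over a field and target $\P^1$. We give a formula for all divisors, all base schemes, and all targets. For target $\P^1$ over a normal base, the correction term is a homotopical lift of the squared resultant. Over a field we obtain the unstable degree for arbitrary closed points, including inseparable ones, which disproves and corrects a conjecture of Adhikari, Hall, and McKean. We also determine the operad generated by the operations attached to rational configurations.
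\end{abstract}

\maketitle

\section{Introduction}
Configurations of points in the plane act on every double loop space, and this action is the basis of May's recognition principle \cite{May72}. In search of a counterpart for motivic $\P^1$-loop spaces, Igieobo, McKean, Sanchez, Taylor, and Wickelgren attached an operation $\sum_D$ on $[\P^1_k,\P^1_k]$ to each set $D=\{r_1,\ldots,r_n\}$ of rational points of the affine line over a field $k$. They computed it in terms of the unstable degree of Morel and Cazanave,
\[\deg^u:[\P^1_k,\P^1_k]\xrightarrow{\cong}\GW^u(k):=\GW(k)\times_{k^\times/(k^\times)^2}k^\times.\]
If $\deg^u(f_i)=(\beta_i,d_i)$ has rank $m_i$, their result \cite[Theorem 1.1]{IMSTW24} is
\begin{equation}\label{eq:old}
\deg^u\sum_D(f_1,\ldots,f_n)=\Big(\sum_i\beta_i,\ \prod_i d_i\cdot\prod_{i<j}(r_i-r_j)^{2m_im_j}\Big).
\end{equation}
Here the points are rational, the base is a field, and the target is $\P^1$. The purpose of this article is to remove these three restrictions.

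Let $S$ be a quasi-compact quasi-separated scheme, and let $X$ be a pointed motivic space over $S$. By a \emph{divisor} we mean the zero locus $D=V(p)\subset\A^1_S$ of a monic polynomial $p\in\mc{O}(S)[x]$. A \emph{local class} at $D$ is an element of $H_D:=[\P^1/(\P^1-D),X]$. Precomposition with the collapse map $c_D$ defines the \emph{transfer} $\tau_D:H_D\to[\P^1,X]$. If $D=D_1\amalg\cdots\amalg D_n$ and $h_i\in H_{D_i}$, the \emph{$D$-sum} is the composite
\[\sum_D(h_1,\ldots,h_n):\ \P^1\xrightarrow{c_D}\frac{\P^1}{\P^1-D}\simeq\bigvee_{i=1}^n\frac{\P^1}{\P^1-D_i}\xrightarrow{\vee_ih_i}X.\]
When each $D_i$ is a section, the maps $c_{D_i}$ are equivalences, and we identify $H_{D_i}$ with $[\P^1,X]$. The $D$-sum is then precomposition with the \emph{$D$-pinch map} $\cv_D:\P^1\to\bigvee_i\P^1$ of \cite{IMSTW24}.

Suppose that $S=\Spec k$ and $X=\P^1$, and let $y\in\A^1_k$ be a closed point with residue field $L$ and minimal polynomial $p$ of degree $e$. Purity, with the normal bundle trivialized by $p$, identifies $H_y$ with $[\P^1_L,\P^1_L]$. This is so even if $L/k$ is inseparable (see Section~\ref{sec:purity}). The \emph{Scharlau form} $\ell:L=k[x]/(p)\to k$ extracts the coefficient of $x^{e-1}$, and composing bilinear forms with $\ell$ defines $\ell_*:\GW(L)\to\GW(k)$.

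\begin{thm}\label{thm:field}
Let $k$ be any field, and let $D=\{y_1,\ldots,y_n\}$ be any set of closed points of $\A^1_k$, with associated data $L_i,p_i,e_i,\ell_i$. Let $f_i\in[\P^1_{L_i},\P^1_{L_i}]$ have unstable degree $(\beta_i,d_i)$ of rank $m_i\in\mathbb{Z}$. Then
\[\deg^u\sum_D(f_1,\ldots,f_n)=\Big(\sum_i\ell_{i*}\beta_i,\ \prod_i(-1)^{m_i\binom{e_i}{2}}N_{L_i/k}(d_i)\cdot\prod_{i<j}\Res(p_i,p_j)^{2m_im_j}\Big).\]
\end{thm}

Here $\Res$ is the resultant. If all $e_i=1$, this is \eqref{eq:old}. If $n=1$, it computes the unstable transfer, which was left open in \cite{IMSTW24}.

We reach Theorem~\ref{thm:field} through two more general results, and we do not use \eqref{eq:old}. The first holds for every base and target. Write $\Gamma(U)=[S^1\wedge U_+,X]$. An element of the group $[\P^1,X]$ is the same as an element $f\in\Gamma(\G_m)$ with $f(1)=1$. It therefore has a value $f(u)\in\Gamma(S)$ at each unit $u$, and it can be conjugated by elements of $\Gamma(S)$.

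\begin{thm}\label{thm:general}
Let $S$ and $X$ be arbitrary, and let $D=\{r_1,\ldots,r_n\}$ consist of disjoint sections of $\A^1_S$. For all $f_1,\ldots,f_n\in[\P^1,X]$ we have
\[\sum_D(f_1,\ldots,f_n)=g_1g_2\cdots g_n,\]
where $g_j=a_j^{-1}f_ja_j$ and $a_j=g_1(r_j-r_1)\cdots g_{j-1}(r_j-r_{j-1})$.
\end{thm}

Theorem~\ref{thm:divisors} gives the version for arbitrary divisors. Taking $X=\bigvee_i\P^1$ computes $\cv_D$ itself, without passing to a $2$-nilpotent quotient as in \cite{IMSTW24}. One may also take $S$ to be the configuration space of $\A^1_{\mathbb{Z}}$, which gives the universal pinch map.

The second result puts the formula in closed form when $X=\P^1$. A local class $h\in H_D$ then has a divisor supported on $D$, which we record as a quotient $\dv(h)$ of monic polynomials. For example, a map of degree $m$ placed at a section $r$ has divisor $(x-r)^m$. We write $[F]$ for the homotopy class of a pointed rational function $F$.

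\begin{thm}\label{thm:normal}
Let $S$ be connected, normal, and noetherian, and let $X=\P^1$. The group $[\P^1_S,\P^1_S]$ is abelian, and for all disjoint divisors $D_i$ and all $h_i\in H_{D_i}$ we have
\[\sum_D(h_1,\ldots,h_n)=\sum_i\tau_{D_i}(h_i)+\sum_{i<j}R(\dv h_i,\dv h_j).\]
The pairing $R$ takes products to sums in each variable, and on coprime non-constant monic polynomials it is given by
\[R(p,q)=\Big[\frac{pq}{p+q}\Big]-[p]-[q].\]
If $u=r-r'$ is a unit, then $R(x-r,x-r')=[x/u]+[-x/u]-[x]-[-x]$.
\end{thm}

Over a field, $\deg^uR(p,q)=(0,\Res(p,q)^2)$. Over a general base, $R(p,q)$ is not a function of the resultant (Proposition~\ref{prop:sharp}). Applied to the local classes of a rational function, Theorem~\ref{thm:normal} yields a Poincar\'e--Hopf formula with no hypothesis on the zeros.

\begin{cor}\label{cor:PH}
Let $A/B$ be a pointed rational function over a field $k$. Factor $A=\prod_ip_i^{m_i}$ into powers of distinct monic irreducibles, and write $B/A=\sum_iB_i/p_i^{m_i}$ in partial fractions. The unstable local degree of $A/B$ at $V(p_i)$ is $(\beta_i,d_i)=\deg^u[p_i^{m_i}/B_i]$, and
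\[\deg^u[A/B]=\Big(\sum_i\beta_i,\ \prod_id_i\cdot\prod_{i<j}\Res(p_i,p_j)^{2m_im_j}\Big).\]
\end{cor}

The $\GW(k)$ component of this statement is known \cite{KW20,BM23}. For the $k^\times$ component, Adhikari, Hall, and McKean \cite[Conjecture 4.1]{AHM25} predicted the correction factor $\tol(\prod_ip_i)$. The \emph{tolerant} $\tol$ of a monic polynomial with distinct roots $\rho_a$ of multiplicities $\mu_a$ is $\prod_{a<b}(\rho_a-\rho_b)^{2\mu_a\mu_b}$. The conjecture fails for $x^2+1$ over $\mathbb{Q}$, where the correction factor is $1$ and the tolerant is $-4$. The tolerant does appear at separable points if the local terms are measured over the residue fields (Corollary~\ref{cor:tol}).

Finally, Theorem~\ref{thm:general} determines all identities between composites of pinch maps. Let $\mc{K}(n)$ be the set of arrays $(u_{ij})_{i\neq j}$ in $k^\times$ for which there are distinct polynomials $r_1,\ldots,r_n\in k[\epsilon]$ such that $u_{ij}$ is the leading coefficient of $r_j-r_i$. These sets form an operad (see Section~\ref{sec:operad}).

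\begin{thm}\label{thm:operad}
Over any field $k$, the suboperad of $\{[\P^1,\bigvee_{i=1}^n\P^1]\}_{n\geq1}$ generated by the pinch maps of rational configurations is isomorphic to $\mc{K}$, with $\cv_D$ corresponding to $(r_j-r_i)_{i\neq j}$. In particular, two ordered configurations have homotopic pinch maps if and only if they differ by a translation.
\end{thm}

Theorem~\ref{thm:operad} is a statement in the homotopy category, and we do not prove a recognition principle. We also do not know whether the closed formula of Theorem~\ref{thm:normal} extends to all non-normal bases.

\subsection{Outline}
Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:transfers} we compute transfers by specializing at infinity, and in Section~\ref{sec:homotopically} we deduce Theorem~\ref{thm:general}. Section~\ref{sec:operad} is an aside containing the proof of Theorem~\ref{thm:operad}. We prove Theorem~\ref{thm:normal} in Section~\ref{sec:algebraically}, and Theorem~\ref{thm:field} and its corollaries in Section~\ref{sec:proof}.

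\section{Terminology and notation}\label{sec:notation}
All schemes, including open subschemes, are quasi-compact and quasi-separated. A \emph{motivic space} over $S$ is an $\A^1$-invariant Nisnevich sheaf of spaces on $\Sm_S$. A scheme used as a target is replaced by its motivic localization. Brackets denote pointed homotopy classes, and $\P^1$ is pointed at $\infty$. We write $x$ for the coordinate on $\A^1$, $t$ for the coordinate on $\G_m$, and $s$ for a homotopy parameter. Polynomials are \emph{coprime} if they have no common zero in $\A^1_S$.

\subsection{B\'ezoutians}
A \emph{pointed rational function} is a quotient $A/B$ of coprime polynomials with $A$ monic and $\deg B<\deg A$. Its B\'ezoutian is
\[\Bez(A/B)=\frac{A(\xi)B(\zeta)-A(\zeta)B(\xi)}{\xi-\zeta},\]
which we identify with its matrix of coefficients in the monomials $\xi^i\zeta^j$.

\begin{thm}[{\cite[Theorem 7.36]{Mor12}, \cite[\S3]{Caz12}}]\label{thm:caz}
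For every field $k$, there is a group isomorphism $\deg^u:[\P^1_k,\P^1_k]\to\GW^u(k)$ with $\deg^u[F]=(\Bez(F),\det\Bez(F))$ for all pointed rational functions $F$.
\end{thm}

In particular, $\deg^u[x/a]=(\langle a\rangle,a)$. The classes $[x/a]$ generate $[\P^1_k,\P^1_k]$, because the forms $\langle a\rangle$ generate $\GW(k)$ and $\deg^u([x/a]-[ax])=(0,a^2)$.

\subsection{Classes with support}
Fix a pointed motivic space $X$. Then $\Gamma(U)=\pi_1X(U)$ is an $\A^1$-invariant presheaf of groups on $\Sm_S$. We do not sheafify it, and we omit restriction maps from the notation. For $f\in\Gamma(\G_m)$ and $u\in\mc{O}(U)^\times$, we write $f(u)\in\Gamma(U)$ for the pullback of $f$ along $u$.

For $Z$ closed in $V\in\Sm_S$, let $\Phi_Z(V)$ be the fiber of $X(V)\to X(V-Z)$, and let $H_Z(V)=\pi_0\Phi_Z(V)=[V/(V-Z),X]$. We will use three formal properties.
\begin{enumerate}[(F1)]
\item The group $\Gamma(V-Z)$ acts on $H_Z(V)$ on the left, naturally in $X$ and in the pair $(V,V-Z)$. Put $\partial\gamma=\partial_Z\gamma:=\gamma\cdot *$. Then $\partial\gamma=\partial\gamma'$ if and only if $\gamma'\in\gamma\,\Gamma(V)$. The image of $\partial$ consists of the classes that become trivial in $\pi_0X(V)$.
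\item The space $\Phi_Z(V)$ is unchanged when $V$ is replaced by an open neighborhood of $Z$. For disjoint $Z$ and $Z'$, restriction gives $H_{Z\amalg Z'}(V)\cong H_Z(V-Z')\times H_{Z'}(V-Z)$.
\item If $W\subset V\times\A^1$ is an open neighborhood of $Z\times\A^1$ and $\gamma\in\Gamma(W-Z\times\A^1)$, then $\partial(\gamma|_{s=0})=\partial(\gamma|_{s=1})$ in $H_Z(V)$.
\end{enumerate}
Property (F1) is the exact sequence of a fibration, and (F2) is Zariski descent. Property (F3) holds because $H_{Z\times\A^1}(W)=H_{Z\times\A^1}(V\times\A^1)=H_Z(V)$.

A divisor $D$ is closed in $\P^1_S$ and misses $\infty$, so $H_D=H_D(\P^1)=H_D(\A^1)$.

\section{Unstable transfers}\label{sec:transfers}
Transfers in Milnor $K$-theory are computed by choosing a symbol on the affine line with prescribed residues and examining it at infinity \cite{Mil70,BT73}. Morel used the same method for contractions of strongly $\A^1$-invariant abelian sheaves over a field; see \cite{Mor12} and \cite[\S4.3]{Bac24}. We adapt it to the non-abelian presheaf $\Gamma$ over an arbitrary base.

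\begin{lem}\label{lem:surj}
For every divisor $D$, the map $\partial:\Gamma(\A^1-D)/\Gamma(S)\to H_D$ is a bijection.
\end{lem}
\begin{proof}
We have $\Gamma(\A^1)=\Gamma(S)$. By (F1), it suffices to show that every $h\in H_D$ is trivial in $\pi_0X(\A^1)$. The image of $h$ in $\pi_0X(\P^1)$ is trivial at $\infty$. By $\A^1$-invariance it is trivial on $\P^1-0$, hence at $1$, and hence on $\A^1$.
\end{proof}

\begin{notn}\label{notn:ident}
The transfer $\tau_0$ is bijective, since $\P^1-0$ is contractible. By Lemma~\ref{lem:surj}, the map $f\mapsto\tau_0(\partial f)$ is a bijection
\[\{f\in\Gamma(\G_m):f(1)=1\}\cong[\P^1,X],\]
which we treat as an identification. It is the bijection induced by $\P^1\simeq\A^1/\G_m\simeq S^1\wedge\G_m$, so multiplication in $\Gamma(\G_m)$ gives the usual group law on $[\P^1,X]$.
\end{notn}

\begin{lem}\label{lem:sp}
Let $V\subset\A^1_S$ be an open neighborhood of the zero section. Every $\gamma\in\Gamma(V-0)$ can be written as $\gamma=fb$ with $f\in\Gamma(\G_m)$, $b\in\Gamma(V)$, and $b(0)=1$. The element $f$ is unique, and $\gamma\mapsto f$ is a group homomorphism.
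\end{lem}
\begin{proof}
By Lemma~\ref{lem:surj} and (F2), we have $\partial\gamma=\partial f$ for some $f\in\Gamma(\G_m)$. Thus $\gamma=fb$ with $b\in\Gamma(V)$. Replacing $(f,b)$ by $(fb(0),b(0)^{-1}b)$ proves existence.

For uniqueness, we first note that $\Gamma(V)\to\Gamma(V-0)$ is injective. Its kernel is the image of $\pi_1\Phi_0(V)\cong\pi_1\Phi_0(\A^1)$. This group already has trivial image in $\Gamma(\A^1)$, because $\Gamma(\A^1)\to\Gamma(\G_m)$ is split by evaluation at $1$. Now suppose that $fb=f'b'$ are two factorizations. Then $\partial f=\partial f'$, so $f'=fc$ with $c\in\Gamma(S)$. It follows that $b=cb'$ in $\Gamma(V-0)$, and hence in $\Gamma(V)$. Evaluating at $0$ gives $c=1$.

For multiplicativity, it suffices to show that any product $bf$ with $b(0)=1$ equals $fb'$ for some $b'\in\Gamma(V)$ with $b'(0)=1$. Apply the existence statement over the base $\A^1_S$ to the neighborhood $W=\{(s,t):st\in V\}$ of $t=0$. We get
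\[b(st)f(t)=\varphi(t)\,c(s,t),\]
where $\varphi\in\Gamma(\A^1\times\G_m)=\Gamma(\G_m)$, $c\in\Gamma(W)$, and $c(s,0)=1$. Setting $s=0$ gives $\varphi=f$ by uniqueness. Setting $s=1$ gives the claim.
\end{proof}

We apply this lemma at $\infty$, using the coordinate $1/x$ and the neighborhood $\P^1-(D\cup0)$.

\begin{defn}
The \emph{specialization at infinity} is the homomorphism
\[\spe:\Gamma(\A^1-D)\to\Gamma(\G_m)\]
characterized by $\gamma=\spe(\gamma)\,b$ on $\G_m-D$, with $b\in\Gamma(\P^1-(D\cup0))$ and $b(\infty)=1$. Let $\Gamma_D$ be the kernel of the retraction $\Gamma(\A^1-D)\to\Gamma(S)$ given by $\gamma\mapsto\spe(\gamma)(1)$. By Lemma~\ref{lem:surj}, $\partial:\Gamma_D\to H_D$ is a bijection. We denote its inverse by $h\mapsto\hat h$.
\end{defn}

By uniqueness, $\spe$ is natural in $X$, is unchanged by enlarging $D$, and commutes with pullback along maps of bases in $\Sm_S$. If $f\in\Gamma(\G_m)$ and $q$ is a polynomial with leading term $cx^e$, where $c$ is a unit, then
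\begin{equation}\label{eq:lead}
\spe f(q)=f(ct^e).
\end{equation}
Indeed, $\spe f(sq+(1-s)cx^e)$ lies in $\Gamma(\A^1\times\G_m)$ and so is independent of $s$.

\begin{prop}\label{prop:recip}
For every $h\in H_D$, we have $\tau_D(h)=\spe(\hat h)$.
\end{prop}
\begin{proof}
Put $f=\spe(\hat h)$ and $D'=D\cup0$. Factoring $\hat h^{-1}$ gives $\hat h=bf$ with $b\in\Gamma(\P^1-D')$ and $b(\infty)=1$. Thus $\partial_{D'}\hat h=b\cdot\partial_{D'}f$ in $H_{D'}(\A^1)=H_{D'}(\P^1)$. The transfer $\tau_{D'}$ is induced by the map of pairs $(\P^1,\infty)\to(\P^1,\P^1-D')$, so it is equivariant for the homomorphism $\Gamma(\P^1-D')\to\Gamma(S)$ given by evaluation at $\infty$. Therefore
\[\tau_D(h)=\tau_{D'}(\partial_{D'}\hat h)=\tau_{D'}(\partial_{D'}f)=\tau_0(\partial_0f)=f.\qedhere\]
\end{proof}

\begin{ex}\label{ex:section}
Let $r$ be a section and $f\in[\P^1,X]$. By \eqref{eq:lead}, $f(x-r)$ lies in $\Gamma_r$ and specializes to $f$. The local class $h=\tau_r^{-1}(f)$ therefore has $\hat h=f(x-r)$.
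\end{ex}

\section{Divisorial sums, homotopically}\label{sec:homotopically}
Let $D=D_1\amalg\cdots\amalg D_n$. The $D$-sum is the composite $\prod_iH_{D_i}\cong H_D\xrightarrow{\tau_D}[\P^1,X]$. By Proposition~\ref{prop:recip}, computing it amounts to finding an element of $\Gamma_D$ with prescribed local classes. This is done by a non-abelian partial fraction decomposition.

\begin{prop}\label{prop:partial}
If $\gamma_i\in\Gamma_{D_i}$ for each $i$, then the component of $\partial(\gamma_1\cdots\gamma_n)$ in $H_{D_j}$ is $(\gamma_1\cdots\gamma_{j-1})\cdot\partial\gamma_j$. Multiplication $\Gamma_{D_1}\times\cdots\times\Gamma_{D_n}\to\Gamma_D$ is a bijection.
\end{prop}
\begin{proof}
Compute $H_{D_j}$ on $V=\A^1-\bigcup_{i\neq j}D_i$. The factors $\gamma_i$ with $i>j$ come from $\Gamma(V)$ and so fix the base point. This proves the first claim. For fixed $\gamma_1,\ldots,\gamma_{j-1}$, the map $\gamma_j\mapsto(\gamma_1\cdots\gamma_{j-1})\cdot\partial\gamma_j$ is a bijection $\Gamma_{D_j}\to H_{D_j}$. Hence the composite of multiplication with the bijection $\partial:\Gamma_D\to\prod_jH_{D_j}$ is bijective.
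\end{proof}

\begin{thm}\label{thm:divisors}
Let $S$ and $X$ be arbitrary, and let $h_i\in H_{D_i}$. Define $h_j'\in H_{D_j}$ recursively by $h'_j=(\hat h'_1\cdots\hat h'_{j-1})^{-1}\cdot h_j$. Then
\[\sum_D(h_1,\ldots,h_n)=\tau_{D_1}(h'_1)\cdots\tau_{D_n}(h'_n).\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:partial}, the element $\gamma=\hat h'_1\cdots\hat h'_n\in\Gamma_D$ satisfies $\partial\gamma=(h_1,\ldots,h_n)$. By Proposition~\ref{prop:recip}, the $D$-sum is $\spe(\gamma)=\spe(\hat h'_1)\cdots\spe(\hat h'_n)$, and $\spe(\hat h'_j)=\tau_{D_j}(h'_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Example~\ref{ex:section}, the local classes are $h_j=\partial f_j(x-r_j)$, and it suffices to show that $\hat h'_j=g_j(x-r_j)$. Assume this for smaller indices, and put
\[a(x)=g_1(x-r_1)\cdots g_{j-1}(x-r_{j-1}).\]
This element is defined near $r_j$, and $a(r_j)=a_j$. Applying (F3) to $a(r_j+s(x-r_j))^{-1}f_j(x-r_j)$, and then (F1), we find that
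\[h'_j=\partial\big(a(x)^{-1}f_j(x-r_j)\big)=\partial\big(a_j^{-1}f_j(x-r_j)\big)=\partial g_j(x-r_j).\]
Since $g_j(x-r_j)\in\Gamma_{r_j}$, this completes the induction.
\end{proof}

\section{Aside on operads}\label{sec:operad}
In this section $S=\Spec k$. For $u\in\mc{K}(n)$ and $v\in\mc{K}(m)$, define the array $u\circ_iv$ by replacing the index $i$ with a block of $m$ indices. A pair of indices inside the block takes its entry from $v$. Every other pair takes its entry from $u$, with indices in the block read as $i$.

If $u$ and $v$ come from polynomials $(r_j)$ and $(r'_l)$, then $u\circ_iv$ comes from the polynomials $\epsilon^Nr_j$ for $j\neq i$ and $\epsilon^Nr_i+r'_l$, for large $N$. Thus $\mc{K}$ is an operad. Its composition rule is that of Kontsevich's operad of pairwise directions \cite{Sin06}. The use of leading coefficients is an instance of Deligne's tangential base points \cite{Del89}, which also appear in logarithmic models of the little disks operad \cite{Vai21,DPP24}.

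\begin{proof}[Proof of Theorem~\ref{thm:operad}]
By the Yoneda lemma, $[\P^1,\bigvee_{i=1}^n\P^1]$ is the set of natural operations $[\P^1,X]^n\to[\P^1,X]$. For an array $u$ of units, define such an operation by
\[W_u(f_1,\ldots,f_n)=g_1\cdots g_n,\qquad g_j=a_j^{-1}f_ja_j,\qquad a_j=g_1(u_{1j})\cdots g_{j-1}(u_{j-1,j}).\]
We show that $W$ is an injective map of operads on $\mc{K}$, and then we identify its image.

\emph{Equivariance.} Let $u\in\mc{K}(n)$ come from $r_1,\ldots,r_n\in k[\epsilon]$. These are disjoint sections over the open subscheme $T\subset\Spec k[\epsilon]$ where their differences are invertible. By Theorem~\ref{thm:general} over $T$, the element $W_{(r_j-r_i)}(f_1,\ldots,f_n)\in\Gamma(T\times\G_m)$ is a $D$-sum. It is therefore unchanged when the $r_i$ and the $f_i$ are permuted simultaneously. It is also a word in the elements $f_l(t)$ and $f_l(r_j-r_i)$. Specialize at $\epsilon=\infty$ over the base $\G_m$, and then evaluate at $\epsilon=1$. This homomorphism $\Gamma(T\times\G_m)\to\Gamma(\G_m)$ fixes $f_l(t)$, and by \eqref{eq:lead} it sends $f_l(r_j-r_i)$ to $f_l(u_{ij})$. Hence $W_u(f_1,\ldots,f_n)$ is also unchanged by simultaneous permutations.

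\emph{Composition.} In the recursion for $W_{u\circ_1v}$, the first $m$ elements $g_1,\ldots,g_m$ are those for $W_v$. They enter each later $a_j$ only through one value of their product $W_v(f_1,\ldots,f_m)$. Thus $W_{u\circ_1v}=W_u\circ_1W_v$. Equivariance gives the same identity for every $\circ_i$.

\emph{Injectivity.} Let $\mathbf{U}$ be the sheaf $\G_m\times\G_m\times\mathbf{K}_2$ with the group law
\[(a,b,c)(a',b',c')=(aa',bb',c+c'+(a,b')),\]
where $(a,b')$ is the Steinberg symbol. This is a central extension of $\G_m^2$ by $\mathbf{K}_2$, so $B\mathbf{U}$ is the fiber of a map $B\G_m^2\to K(\mathbf{K}_2,2)$. The Nisnevich cohomology of $\G_m$ and of $\mathbf{K}_2$ is $\A^1$-invariant on $\Sm_k$. Hence $X=B\mathbf{U}$ is a motivic space, with $\Gamma=\mathbf{U}$. Given $i<j$, take $f_i=(t,1,0)$ and $f_j=(1,t,0)$, and let the other inputs be trivial. Then
\[W_u(f_1,\ldots,f_n)=\big(t,\ t,\ (t,t)-(u_{ij},t)\big).\]
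The tame symbol at $t=0$ recovers $u_{ij}$, and $u_{ji}=-u_{ij}$.

\emph{The image.} By Theorem~\ref{thm:general}, arrays coming from constant polynomials map to the pinch maps. It remains to see that these arrays generate $\mc{K}$. Suppose that $u$ comes from polynomials of degree at most $N$, where $N>0$, and group them by their coefficient of $\epsilon^N$. The distinct coefficients form a rational configuration. Up to a permutation, $u$ is the composite of the array of this configuration with the arrays of the groups. Within each group the common $\epsilon^N$ term can be deleted, so we conclude by induction on $N$.
\end{proof}

\begin{ex}
The polynomials $r_i=\epsilon^i$ give $u_{ij}=1$ for all $i<j$, and then $W_u$ is the simplicial pinch map. For $n=2$ it equals $\cv_{\{0,1\}}$. For $n\geq3$ it is not a $D$-pinch map, because $u_{13}\neq u_{12}+u_{23}$.
\end{ex}

\section{Divisorial sums, algebraically}\label{sec:algebraically}
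From now on, $S$ is connected, normal, and noetherian, and $X=\P^1$. Let $\theta\in\Gamma(\G_m)$ correspond to the identity of $\P^1$.

\subsection{Commutators}
Units and Picard groups of normal schemes are $\A^1$-invariant, so $B\G_m$ is a motivic space over $S$. The torsor $\A^2-0\to\P^1$ gives a pointed map $\P^1\to B\G_m$, and hence homomorphisms $\wp:\Gamma(U)\to\mc{O}(U)^\times$. The unit $\wp(\theta)$ is the transition function $t^{\pm1}$ of this torsor. We choose the sign of $\wp$ so that $\wp(\theta)=t$. The following lemma is a version over $S$ of Morel's central extension \cite[\S7.3]{Mor12}.

\begin{lem}\label{lem:central}
For every $U\in\Sm_S$, the kernel of $\wp$ is central in $\Gamma(U)$.
\end{lem}
\begin{proof}
Motivic localization commutes with base change along a map of motivic spaces \cite[Proposition 3.15]{Hoy17}. Applying this to $*\to B\G_m$ shows that $\A^2-0\to\P^1\to B\G_m$ remains a fiber sequence after localization. The first column map $\SL_2\to\A^2-0$ is a $\G_a$-torsor, and thus a motivic equivalence. So $\ker\wp$ is the image of $[S^1\wedge U_+,\SL_2]$ under the orbit map $g\mapsto g\cdot\infty$. The action $\SL_2\times\P^1\to\P^1$ induces a homomorphism
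\[[S^1\wedge U_+,\SL_2]\times\Gamma(U)\to\Gamma(U).\]
It is the orbit map on the first factor and the identity on the second, so the images of the two factors commute.
\end{proof}

It follows that the commutator $\gamma\delta\gamma^{-1}\delta^{-1}$ depends only on $u=\wp(\gamma)$ and $v=\wp(\delta)$. We denote it by $\{u,v\}$. It is defined for all units, since $\wp(\theta(u))=u$. It lies in $\ker\wp$ and is therefore multiplicative in each variable, and $\{u,u\}=1$. Every $f\in[\P^1,\P^1]$ has $\wp(f)=t^m$ for an integer $m$, the \emph{degree} of $f$. Since $\{t^m,t^{m'}\}=1$, the group $[\P^1,\P^1]$ is abelian, and we write it additively.

Let $D=V(p)$. Since $\mc{O}(S)$ is an integrally closed domain, $\mc{O}(\A^1-D)^\times=\mc{O}(S)^\times\times M_D$, where $M_D$ is the free abelian group on the monic irreducible factors of $p$. By \eqref{eq:lead}, $M_D$ is the group $\Gamma_D$ for the target $B\G_m$. For $h\in H_D$, we define
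\[\dv(h):=\wp(\hat h)\in M_D.\]

\begin{defn}
For disjoint divisors $D,D'$ and elements $u\in M_D$ and $v\in M_{D'}$, define
\[R(u,v):=\tau_D(\partial_D\{u,v\})\in[\P^1,\P^1].\]
\end{defn}

\begin{lem}\label{lem:R}
There is a unique factorization $\{u,v\}=zz'$ with $z\in\Gamma_D$ and $z'\in\Gamma_{D'}$. It satisfies $\wp(z)=\wp(z')=1$ and $R(u,v)=\spe(z)$. The pairing $R$ is symmetric, takes products to sums in each variable, and is unchanged if $D$ and $D'$ are enlarged while remaining disjoint.
\end{lem}
\begin{proof}
The element $\spe\{u,v\}$ has the form $\{t^m,t^{m'}\}=1$. Thus $\{u,v\}\in\Gamma_{D\amalg D'}$, and Proposition~\ref{prop:partial} gives the unique factorization. We have $\wp(z)\wp(z')=1$ and $M_D\cap M_{D'}=\{1\}$, so $\wp(z)=\wp(z')=1$. Since $\partial_D\{u,v\}=\partial z$, Proposition~\ref{prop:recip} gives $R(u,v)=\spe(z)$.

The factors are central and unique, so they are multiplicative in $u$ and in $v$, and they persist when the divisors are enlarged. Finally, $\{v,u\}=z'^{-1}z^{-1}$ and $\spe(z)+\spe(z')=0$, so $R(v,u)=-\spe(z')=R(u,v)$.
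\end{proof}

\subsection{Local classes of rational functions}
A pointed rational function $F=A/B$ induces a map $\P^1/(\P^1-V(A))\to\P^1/(\P^1-0)\simeq\P^1$. This local class is $\overline{F}=F^*(\partial\theta)=\partial\theta(F)$, and its transfer is $[F]$. Its divisor is $A$, because $B$ is invertible near $V(A)$. Over a field, the \emph{unstable local degree} of $F$ at a zero $y$ is defined in \cite{IMSTW24} as $\deg^u\tau_y(\overline{F}_y)$, where $\overline{F}_y\in H_y$ is the component of $\overline{F}$.

\begin{lem}\label{lem:local}
Let $A=\prod_iA_i$ with the $A_i$ monic, non-constant, and pairwise coprime. Write $B/A=\sum_iB_i/A_i$ with $\deg B_i<\deg A_i$. Then the component of $\overline{A/B}$ at $V(A_i)$ is $\overline{A_i/B_i}$.
\end{lem}
\begin{proof}
The function $E=B_i+sA_i\sum_{j\neq i}B_j/A_j$ is regular and invertible near $V(A_i)\times\A^1$. Apply (F3) to $\theta(A_i/E)$.
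\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Put $u_j=\dv h_j$, and let $h'_j$ be as in Theorem~\ref{thm:divisors}. Assume inductively that $\dv h'_i=u_i$ for $i<j$. Let $a=\hat h'_1\cdots\hat h'_{j-1}$ and $v=\wp(a)=u_1\cdots u_{j-1}$. Factor $\{u_j,v\}=zz'$ as in Lemma~\ref{lem:R}, with $z\in\Gamma_{D_j}$. Both $a$ and $z'$ are defined near $D_j$, so
\[h'_j=\partial(a^{-1}\hat h_ja)=\partial(\hat h_j\{u_j,v\})=\partial(\hat h_jz).\]
Hence $\hat h'_j=\hat h_jz$. It follows that $\dv h'_j=u_j$ and
\[\tau_{D_j}(h'_j)=\tau_{D_j}(h_j)+R(u_j,v)=\tau_{D_j}(h_j)+\sum_{i<j}R(u_i,u_j).\]
Theorem~\ref{thm:divisors} now gives the formula for the $D$-sum.

In the setting of Lemma~\ref{lem:local}, this formula reads
\begin{equation}\label{eq:rational}
[A/B]=\sum_i[A_i/B_i]+\sum_{i<j}R(A_i,A_j).
\end{equation}
Taking $B/A=1/p+1/q$ gives the stated expression for $R(p,q)$.

Finally, put $w(u)=\{t,u\}\in[\P^1,\P^1]$, which is a homomorphism in $u\in\mc{O}(S)^\times$. Applying (F3) to $\{x-r,\ r-r'+s(x-r)\}$ and using Example~\ref{ex:section}, we get $R(x-r,x-r')=w(r-r')$. A polynomial with invertible leading coefficient is homotopic to its leading term. So \eqref{eq:rational} for the polynomial $x(x-u)$ gives $[x^2]=[-ux]+[ux]+w(u)$. The case $u=1$ shows that $[x^2]=[x]+[-x]$. Replacing $u$ by $1/u$, we conclude that
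\begin{equation}\label{eq:w}
w(u)=[x/u]+[-x/u]-[x]-[-x].\qedhere
\end{equation}
\end{proof}

The next lemma computes transfers. Put $\lambda(t,u)=\theta(t/u)\theta(1/u)^{-1}$, so that $\lambda(t,u)=[x/u]$ under Notation~\ref{notn:ident}.

\begin{lem}\label{lem:additive}
Let $D=V(p)$, let $p/b_1,\ldots,p/b_N$ be pointed rational functions, and let $\nu_1,\ldots,\nu_N\in\mathbb{Z}$. Then $h=\partial_D\prod_j\lambda(p,b_j)^{\nu_j}$ has divisor $p^{\sum_j\nu_j}$ and transfer $\sum_j\nu_j[p/b_j]$.
\end{lem}
\begin{proof}
Let $V\supset D$ be the open set where all $b_j$ are invertible. Then $\partial\lambda(p,b_j)=\overline{p/b_j}$. Thus $\lambda(p,b_j)=\gamma_jc_j$, where $c_j\in\Gamma(V)$ and where $\gamma_j\in\Gamma_D$ satisfies $\wp(\gamma_j)=p$ and $\spe(\gamma_j)=[p/b_j]$. Since $\wp(\lambda(p,b_j))=p$ as well, each $c_j$ is central in $\Gamma(V-D)$. Moving the $c_j$ to the right gives $\hat h=\prod_j\gamma_j^{\nu_j}$. Now apply $\wp$ and $\spe$.
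\end{proof}

\subsection{Insufficiency of the resultant}
Over a field we will see that $R(p,q)=w(\Res(p,q))$. No formula in terms of the resultant holds in families.

\begin{prop}\label{prop:sharp}
Let $S$ be the smooth complex variety of pairs $(p,q)$ of coprime monic polynomials of degree $5$. The class $R(p,q)\in[\P^1_S,\P^1_S]$ is not pulled back along $\Res(p,q):S\to\G_m$.
\end{prop}
\begin{proof}
Put $b=q-p$. Then $(p,q)\mapsto p/b$ identifies $S$ with the space of pointed rational functions of degree $5$. By (F3) applied to $\{p,q-sp\}$, we have $\partial\{p,q\}=\partial\{p,b\}$ at $V(p)$. Over the base $\G_m$, Equation~\eqref{eq:w} says that
\[\{t,u\}=\lambda(t,u)\lambda(t,-u)\lambda(t,1)^{-1}\lambda(t,-1)^{-1}.\]
Substituting $(t,u)=(p,b)$ and applying Lemma~\ref{lem:additive} gives
\[R(p,q)=[p/b]+[-p/b]-[p]-[-p].\]
Complex realization sends these classes to maps $S(\mathbb{C})\to\Omega^2S^2$. The classes $[\pm p]=[\pm x^5]$ give constant maps. The classes $[\pm p/b]$ both give, up to homotopy, the inclusion $\sigma$ of rational functions into continuous maps. By Segal's theorem \cite[Proposition 1.1]{Seg79}, $\sigma$ is an isomorphism on $\pi_i$ for $0<i<5$. The realization of $R(p,q)$ therefore has image $2\pi_6(S^2)$ on $\pi_4$, which is non-zero because $\pi_6(S^2)\cong\mathbb{Z}/12$. A map that factors through $\mathbb{C}^\times$ is zero on $\pi_4$.
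\end{proof}

\section{Proof of Theorem \ref{thm:field}}\label{sec:proof}
Let $y\in\A^1_k$ be a closed point with residue field $L$, minimal polynomial $p$ of degree $e$, and Scharlau form $\ell$.

\subsection{Purity at a closed point}\label{sec:purity}
For a closed immersion $Z\subset V$ of smooth schemes with normal bundle $N$, the purity theorem gives an equivalence $V/(V-Z)\simeq N/(N-Z)$. It is natural for cartesian maps of such pairs, and it is the identity for the zero section of a vector bundle; see \cite[\S3, Theorem 2.23]{MV99} and \cite[\S3]{Hoy17}. Since $y$ need not be smooth over $k$, we apply this over the prime field $k_0$.

Write $k$ as the filtered union of its smooth $k_0$-subalgebras $\Lambda$ containing the coefficients of $p$. The scheme $Z_\Lambda=\Spec\Lambda[x]/(p)$ is integral and finite over $\Lambda$. As $k_0$ is perfect, generic smoothness lets us restrict to those $\Lambda$ for which $Z_\Lambda$ is smooth over $k_0$. Purity for $Z_\Lambda\subset\A^1_\Lambda$, with the normal bundle trivialized by $p$, gives compatible bijections $[\P^1_{Z_\Lambda},\P^1_{Z_\Lambda}]\cong H_{Z_\Lambda}(\A^1_\Lambda)$. Homotopy classes of maps out of compact objects commute with cofiltered limits of affine bases \cite[Appendix C]{Hoy14}. In the colimit we obtain a bijection
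\[\Pi_y:[\P^1_L,\P^1_L]\xrightarrow{\cong}H_y.\]
This is the identification used in Theorem~\ref{thm:field}. If $L/k$ is separable, it is the usual purity bijection over $k$.

Let $V\subset\A^1_k$ be a neighborhood of $y$, and let $\varphi\in\Gamma(V\times\G_m)$ satisfy $\varphi(x,1)=1$. Then
\begin{equation}\label{eq:purity}
\Pi_y\big(\varphi(y,t)\big)=\partial\varphi(x,p(x)).
\end{equation}
To see this, spread $V$ and $\varphi$ out over some $\Lambda$. Then apply naturality to the cartesian map of pairs $(\mathrm{id},p):(V,Z_\Lambda)\to(V\times\A^1,V\times0)$, which induces the inclusion $Z_\Lambda\times\A^1\to V\times\A^1$ on normal bundles. For rational $y$, Equation~\eqref{eq:purity} and Example~\ref{ex:section} show that $\Pi_y=\tau_y^{-1}$, so our convention agrees with \cite{IMSTW24}.

\subsection{Two B\'ezoutians}
The next two lemmas are classical linear algebra; compare \cite{Caz12,KW20,BM23}. We include proofs to fix the signs.

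\begin{lem}\label{lem:horner}
Let $b\in k[x]$ be non-zero of degree less than $e$, and let $a=b(y)\in L^\times$. Then $\deg^u[p/b]=\big(\ell_*\langle a\rangle,\ (-1)^{\binom e2}N_{L/k}(a)\big)$.
\end{lem}
\begin{proof}
Write $\Delta=(p(\xi)-p(\zeta))/(\xi-\zeta)=\sum_{i<e}\xi^i\omega_i(\zeta)$, where $\omega_i$ is monic of degree $e-1-i$. In $L\otimes_kL$ we have $\xi\Delta=\zeta\Delta$ and $(1\otimes\ell)(\Delta)=1$, so $(1\otimes\ell)(\zeta^j\Delta)=\xi^j$. This says that $\ell(\omega_ix^j)=\delta_{ij}$.

Modulo $p(\zeta)$, we have $\Bez(p/b)\equiv b(\zeta)\Delta$. The $(i,j)$ entry of $\Bez(p/b)$ is therefore the coefficient of $x^j$ in $a\omega_i\in L$, which is $\ell(a\omega_i\omega_j)$. Thus $\Bez(p/b)$ is a Gram matrix for $\ell_*\langle a\rangle$. It is also the product of the coefficient matrix of the $\omega_i$ with the matrix of multiplication by $a$. The former is anti-triangular with ones on the anti-diagonal, which gives the determinant.
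\end{proof}

\begin{lem}\label{lem:res}
For coprime non-constant monic $q_1,q_2\in k[x]$, we have
\[\deg^uR(q_1,q_2)=(0,\Res(q_1,q_2)^2).\]
\end{lem}
\begin{proof}
Expanding the definition gives
\[\Bez\Big(\frac{q_1q_2}{q_1+q_2}\Big)=q_2(\xi)q_2(\zeta)\Bez(q_1)+q_1(\xi)q_1(\zeta)\Bez(q_2).\]
As a matrix this is $T^\intercal(\Bez(q_1)\oplus\Bez(q_2))T$, where the rows of $T$ are the coefficients of $x^iq_2$ for $i<\deg q_1$ and of $x^jq_1$ for $j<\deg q_2$. This $T$ is a Sylvester matrix, so $\det T=\pm\Res(q_1,q_2)$. Now apply Theorems~\ref{thm:normal} and~\ref{thm:caz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $f\in[\P^1_L,\P^1_L]$ have unstable degree $(\beta,d)$ of rank $m$. Write $f=\sum_j\nu_j[x/a_j]$ with $a_j\in L^\times$, so that
\[\beta=\sum_j\nu_j\langle a_j\rangle,\qquad d=\prod_ja_j^{\nu_j},\qquad m=\sum_j\nu_j.\]
Lift each $a_j$ to a polynomial $b_j\in k[x]$ of degree less than $e$. By \eqref{eq:purity}, we have $\Pi_y(f)=\partial\prod_j\lambda(p,b_j)^{\nu_j}$. Lemmas~\ref{lem:additive} and~\ref{lem:horner} give $\dv\Pi_y(f)=p^m$ and
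\[\deg^u\tau_y\Pi_y(f)=\sum_j\nu_j\deg^u[p/b_j]=\big(\ell_*\beta,\ (-1)^{m\binom e2}N_{L/k}(d)\big).\]
Applying this at each $y_i$, Theorem~\ref{thm:normal} becomes
\[\sum_D(f_1,\ldots,f_n)=\sum_i\tau_{y_i}\Pi_{y_i}(f_i)+\sum_{i<j}m_im_jR(p_i,p_j).\]
The theorem follows from Lemma~\ref{lem:res}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PH}]
The local degrees are given by Lemma~\ref{lem:local}. The global formula follows from \eqref{eq:rational} and Lemma~\ref{lem:res}.
\end{proof}

\subsection{Tolerants}
At a separable point, one can trivialize the normal bundle by $dx$ instead of $dp$. Let $\sum'_D$ denote the $D$-sum formed with this choice.

\begin{cor}\label{cor:tol}
In the setting of Theorem~\ref{thm:field}, suppose that each $L_i/k$ is separable. Then
\[\deg^u{\sum_D}'(f_1,\ldots,f_n)=\Big(\sum_i\Tr_{L_i/k}\beta_i,\ \mathfrak{T}\cdot\prod_iN_{L_i/k}(d_i)\Big),\]
where $\mathfrak{T}=\prod_i\disc(p_i)^{m_i^2}\prod_{i<j}\Res(p_i,p_j)^{2m_im_j}$. If all $m_i>0$, then $\mathfrak{T}=\tol(\prod_ip_i^{m_i})$.
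\end{cor}
\begin{proof}
Work at one point $y$, and let $c=p'(y)\in L^\times$. Since $dp=c\,dx$, the change of trivialization replaces $f$ by $f^c:=f\circ[x/c]=f(t/c)f(1/c)^{-1}$. Compositions are studied in \cite[\S4]{Caz12}; we derive the case we need. If $f$ and $g$ have degrees $m$ and $m'$, then
\[(f+g)^c=f^c\cdot f(1/c)\,g^c\,f(1/c)^{-1}=f^c+g^c+mm'\,w(c).\]
Thus $f\mapsto f^c-\binom m2w(c)$ is additive, and it sends $[x/a]$ to $[x/(ac)]$. By \eqref{eq:w}, $\deg^uw(c)=(0,c^2)$. So if $\deg^uf=(\beta,d)$, then $\deg^uf^c=(\langle c\rangle\beta,\ c^{m^2}d)$.

Now apply Theorem~\ref{thm:field}, together with Euler's formula $\ell(cz)=\Tr_{L/k}(z)$ and the identity $\disc(p)=(-1)^{\binom e2}N_{L/k}(c)$. The last claim follows by sorting pairs of roots of $\prod_ip_i^{m_i}$ according to the factors to which they belong.
\end{proof}

\end{document}
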